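\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}

\title{Irreducible Local Diffusion of Hyperbolic PDE's\\ in Even Dimensions and at Arbitrarily Complicated Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Near a simple singular point of a generic wavefront, any diffusion of the fundamental solution of a strictly hyperbolic PDE comes from smooth points or cuspidal edges of the front. Palamodov asked whether this holds at all singular points. Vassiliev found counterexamples at the parabolic singularities in odd-dimensional spaces. We show that the answer is negative in even-dimensional spaces too, for open sets of operators in every even dimension $N\ge 12$. Moreover, for either parity of the dimension we present an infinite series of singularities with a component of the complement of the front in which diffusion occurs at the most singular stratum only. So no finite list of singularity classes accounts for all local diffusion. The proofs use no computer calculations.
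\end{abstract}

\section{Introduction}

The subject of this paper is the regularity of fundamental solutions of hyperbolic PDE's near their wavefronts. Its study was begun by I.G.~Petrovskii \cite{Pet} and continued by M.~Atiyah, R.~Bott and L.~G{\aa}rding \cite{ABG,Gar}. Our tools come from singularity theory and the topology of real algebraic varieties.

V.A.~Vassiliev \cite{V92} proved that near a simple singular point of a generic wavefront all diffusion is inherited from smooth points and cuspidal edges. V.P.~Palamodov asked whether the same is true at arbitrary singular points. In \cite{V20} Vassiliev gave a negative answer in odd-dimensional spaces: with the help of a computer he found new sources of diffusion at the parabolic singularities $P_8$, $X_9$ and $J_{10}$.

This leaves two questions. Is Palamodov's conjectural criterion true in even-dimensional spaces? And can it be saved by adding finitely many new sources of diffusion to the list? We answer both in the negative.

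The proofs rest on two observations. The first is that the Petrovskii class can be non-zero but so divisible that its localizations at all simple singularities must vanish. The second is that replacing a deformation parameter $\sigma$ by $s^2+\eps$, where $s$ is a new variable, changes the parity of the dimension and preserves this property.

\subsection{Sharpness and diffusion (after \cite{ABG}, see also \cite{APLT,V20})}

Let $F$ be a linear differential operator of order $m$ with constant coefficients in $\R^N$, with real principal symbol. It is \emph{strictly hyperbolic} if this symbol has $m$ distinct real roots on every real line which is parallel to the axis dual to time and misses the origin. This is an open condition. Such an operator has a unique fundamental solution $E(F)$ supported in a proper cone in the half-space of positive time.

The solution $E(F)$ is analytic outside a conic hypersurface, the \emph{wavefront}. Its projectivization $W^*(F)\subset\R P^{N-1}$ is projectively dual to the hypersurface $A^*(F)$ of zeros of the principal symbol.

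Let $C$ be a local component of the complement of $W^*(F)$ at a point $X$. We say that $E(F)$ is (holomorphically) \emph{sharp} in $C$ at $X$ if its restriction to the cone over $C$ extends analytically to a neighbourhood of the ray over $X$. Otherwise there is \emph{diffusion}. Sharpness in $C$ at another point $Y\in\partial C$ of the wavefront means sharpness in all local components at $Y$ which lie in $C$.

\subsection{Generating functions and versality}

We consider only points $X\in W^*(F)$ such that the corresponding complex hyperplane section of $A^*(F)$ has exactly one singular point. Choose affine coordinates centered at this point in which the hyperplane is $\xi_0=0$. Then $A^*(F)$ is locally a graph $\xi_0=f(\xi_1,\dots,\xi_n)$, where $n=N-2$. The germ $f$ is the \emph{generating function} at $X$. It has an isolated critical point, whose Milnor number is denoted by $\mu(f)$. The \emph{generating family} is
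\begin{equation}\label{gf}
f_\lambda=f(\xi)-\lambda_0-\lambda_1\xi_1-\dots-\lambda_n\xi_n .
\end{equation}
Its parameters are local coordinates in $\R P^{N-1}$ centered at $X$.

A \emph{singular zero} of a function is a critical point with critical value $0$. Near $X$ the wavefront consists of those $\lambda$ for which $f_\lambda$ has a real singular zero. Its \emph{most singular stratum} consists of those $\lambda$ for which $f_\lambda$ has a singular zero with Milnor number $\mu(f)$. The wavefront is \emph{projective versal} at $X$ if \eqref{gf} is a versal deformation of $f$, that is, if $1,\xi_1,\dots,\xi_n$ span the local algebra of $f$, see \cite{AVG}.

Throughout, equivalence of germs means a real analytic change of variables. The letter $Q$ denotes a non-degenerate quadratic form in additional variables, with inertia indices $i_\pm(Q)$. The next lemma ensures that the singularities considered below do occur.

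\begin{Lemma}\label{real}
$1.$ Let $f_0$ be a real polynomial in $n$ variables with a singular zero at the origin, and let $k\ge2$. For every odd $m>k$ there is a strictly hyperbolic operator of order $m$ in $\R^{n+2}$ having a generating function with the same $k$-jet as $f_0$.

$2.$ Let $h+Q$ be a real isolated singularity in $n\ge\mu(h)-1$ variables. For all large odd $m$ there is a non-empty open set of strictly hyperbolic operators of order $m$ whose wavefronts have a projective versal point with generating function equivalent to $h+Q$.
\end{Lemma}

\begin{proof}
1. Use homogeneous coordinates $(\tau,\omega,\xi)$ with $\tau$ dual to time. The form
\[
F_0=\tau\prod_{j=1}^{(m-1)/2}\big(\tau^2-j\omega^2-j(\xi_1^2+\dots+\xi_n^2)\big)
\]
is strictly hyperbolic. Let $J_\eps(\xi)$ be the $k$-jet of $F_0(\eps f_0(\xi),1,\xi)$. Put $F=F_0-\omega^mJ_\eps(\xi/\omega)+R$, where $\eps>0$ is small and $R$ is a small generic real form of degree $m$ in the ideal $(\tau,\xi)^{k+1}$. Then $F$ is strictly hyperbolic. By Bertini's theorem, the section of $\{F=0\}$ by $\tau=0$ is singular only at $(0:1:0)$. At this point $\partial F/\partial\tau\ne0$, and $F(\eps f_0(\xi),1,\xi)=O(|\xi|^{k+1})$. So the coordinate $\xi_0=\tau/(\eps\omega)$ gives the required generating function.

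2. We may assume that $h(u)$ is a polynomial with zero $2$-jet, and $Q=Q(v)$. For each variable $v_j$ choose a polynomial $e_j(u)$ with zero $1$-jet, so that $1$, the $u_i$ and the $e_j$ span the local algebra of $h$. The function $f_0=h(u)+Q(v-e(u))$ is equivalent to $h+Q$. Its family \eqref{gf} is versal, because $v_j=e_j(u)$ in its local algebra. Both properties depend on a finite jet, so Statement~1 gives one suitable operator $F$.

The families \eqref{gf} of all operators $F'$ close to $F$ together form a deformation of $f$. It is induced from the miniversal one by a map $\Lambda(\lambda,F')$, and $\Lambda(\cdot,F)$ is a submersion. Hence $\Lambda(\cdot,F')$ is also a submersion and takes the value $0$ near $X$.
\end{proof}

\subsection{Simple and parabolic singularities}

Smooth points of wavefronts correspond to Morse generating functions. There is diffusion on a given side of such a point unless the \emph{Davydova condition} holds: the second fundamental form of the front, taken with the normal pointing to this side, has even positive inertia index \cite{Dav}. Cuspidal edges correspond to singularities $A_2$. There is always diffusion in the bigger of the two local components at such an edge \cite{Gar}. For the simple singularities $A_k$, $D_k$, $E_6$, $E_7$, $E_8$ there are no other obstructions to sharpness.

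\begin{Theorem}[Vassiliev \cite{V92}]\label{v92}
Let the wavefront be projective versal at $X$, with a simple generating function. Then $E(F)$ is sharp at $X$ in a local component $C$ if and only if both of the following hold:
\begin{enumerate}\itemsep=0pt
\item[$1)$] $C$ satisfies the Davydova condition at every smooth point of the front in $\partial C$;
\item[$2)$] $C$ is not the bigger component at any cuspidal edge in $\partial C$.
\end{enumerate}
\end{Theorem}

\begin{Definition}
A local component $C$ at $X$ has \emph{irreducible diffusion} if $E(F)$ is not sharp in $C$ at $X$, but is sharp in $C$ at all points of the front in $\partial C$ outside the most singular stratum.
\end{Definition}

\begin{Theorem}[Vassiliev \cite{V20}]\label{v20}
Let $N$ be odd. For every real parabolic class $P_8$, $X_9$, $J_{10}$ and a suitable parity of $i_+(Q)$, all local components at a projective versal point of this class have diffusion, and at least one of them has irreducible diffusion.
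\end{Theorem}

The sharp components at parabolic points were studied in \cite{V16} and completely listed in \cite{V25}. We know of no earlier example of irreducible diffusion with Milnor number greater than $10$, and of no earlier counterexample to the criterion of Theorem~\ref{v92} for versal fronts with even $N$.

\subsection{Two series of singularities and main results}

For $q\ge4$ consider the singularities in Table~\ref{tab}. Their Milnor numbers are computed in Sections~\ref{ex2} and~\ref{ex3}. The function $\varphi_4$ belongs to the class $+X_9$, and $\varphi_q$ with $q\ge5$ is a real form of $T_{2,q,q}$. The zero set of $\Phi_4$ is the cone over a plane quartic with four ovals.

\begin{table}[ht]\centering
\caption{Two series of singularities}\label{tab}\vspace{1mm}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|c|c|}\hline
Notation & Normal form & Corank & $\mu$\\ \hline
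$\varphi_q$ & $(x^2+y^2)^2+\frac12\operatorname{Re}(x+iy)^q$ & $2$ & $2q+1$\\
$\Phi_q$ & $(x^2+y^2-s^2)^2+\frac12\operatorname{Re}(x+iy)^q$ & $3$ & $2q^2-2q+3$\\ \hline
\end{tabular}
\end{table}

\begin{Theorem}\label{main}
Let $q\ge4$. Suppose that the wavefront of a strictly hyperbolic operator in $\R^N$ is projective versal at $X$, and one of the following holds:
\begin{enumerate}\itemsep=0pt
\item[$a)$] $N$ is odd, and the generating function is equivalent to $\varphi_q+Q$ with odd $i_+(Q)$;
\item[$b)$] $N$ and $q$ are even, and the generating function is equivalent to $\Phi_q+Q$ with even $i_+(Q)$.
\end{enumerate}
Then some local component of the complement of the wavefront at $X$ has irreducible diffusion.
\end{Theorem}

By Lemma~\ref{real}, such points occur for open sets of operators whenever $N>\mu$ has the right parity. In particular, we obtain the following.

\begin{Corollary}
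For every $\mu_0$ and every sufficiently large $N$, even or odd, there is a non-empty open set of strictly hyperbolic operators in $\R^N$ with the following property. At some projective versal point of the wavefront some local component has diffusion, although it is sharp at all its boundary points whose singularities have Milnor numbers at most $\mu_0$.
\end{Corollary}

Thus Theorem~\ref{v92} cannot be extended to all singularities by adding conditions at finitely many further singularity classes. Case~(b) starts at $N=28$. To disprove the criterion of Theorem~\ref{v92} itself a much smaller dimension suffices.

\begin{Theorem}\label{main2}
Let $N\ge9$, $N\ne10$. For every odd $m\ge5$ there is a non-empty open set of strictly hyperbolic operators of order $m$ in $\R^N$ with the following property. At some point of the wavefront some local component has diffusion, although it is sharp at all its boundary points with only simple singularities. In particular, this component satisfies conditions $1)$ and $2)$ of Theorem~{\rm\ref{v92}}.
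\end{Theorem}

Cases (a) and (b) of Theorem~\ref{main} are proved in Sections~\ref{cor2} and~\ref{cor3}, and Theorem~\ref{main2} in Section~\ref{cub}.

\begin{Remark}
Case (a) with $q=4$ is contained in Theorem~\ref{v20}. Theorem~\ref{main2} for odd $N$ uses a singularity $P_8$ and is also essentially due to \cite{V20}. We include these cases because the new even-dimensional examples are built from them.

For $N\le7$ generic wavefronts have only simple singularities. So for generic operators the validity of the criterion of Theorem~\ref{v92} is now decided in all dimensions except $N=8$ and $N=10$. We do not settle these two, nor the case of corank $2$ with even $N$.
\end{Remark}

\section{Topological reformulations}

\subsection{Sharpness and the local Petrovskii class}

Let $h\colon(\C^r,\R^r,0)\to(\C,\R,0)$, $r\ge2$, have an isolated critical point, and let $B$ be a closed Milnor ball for it. A \emph{perturbation} of $h$ is a holomorphic function $\psi$, real on $\R^r$, which is sufficiently close to $h$ in a fixed neighbourhood of $B$. Put
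\[
V_\psi=\psi^{-1}(0)\cap B,\qquad M_\psi=V_\psi\cap\R^r .
\]
If $V_\psi$ is non-singular, it is homotopy equivalent to a wedge of $\mu(h)$ spheres of dimension $r-1$ \cite{Mil}. Orient $M_\psi$ by the form $du_1\wedge\dots\wedge du_r/d\psi$. Its class in $H_{r-1}(V_\psi,\partial V_\psi)$ is the \emph{even local Petrovskii class}. By Poincar\'e duality we regard it as the homomorphism
\[
\Pi_\psi\colon H_{r-1}(V_\psi)\to\Z,\qquad \gamma\mapsto\langle M_\psi,\gamma\rangle .
\]

\begin{Lemma}\label{gp}
Let $\psi_t$, $t\in[0,1]$, be a piecewise smooth path of perturbations without real singular zeros. Then for almost all small real polynomials $p$ of degree at most $3$, none of the functions $\psi_t+p$ has singular zeros in $B$.
\end{Lemma}

\begin{proof}
For a non-real point $u$ the map $p\mapsto(p(u),dp(u))\in\C^{r+1}$ is onto; it suffices to check this for $u=(i,0,\dots,0)$. So a non-real singular zero imposes $2r+2$ independent real conditions on $p$, while $(u,t)$ depends on only $2r+1$ parameters. Real singular zeros do not appear for small $p$.
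\end{proof}

Hence the group $H_{r-1}(V_\psi)$, with $\Pi_\psi$ and the action of complex conjugation, is the same up to isomorphism for all non-singular $\psi$ in one component of the set of perturbations without real singular zeros. We attach these data to every function of the component.

Let $a$ be a real singular zero of a perturbation $\tilde\psi$. Any $\psi$ close to $\tilde\psi$ is a perturbation of the germ $(\tilde\psi,a)$ in a Milnor ball centered at $a$. If $\psi$ has no real singular zeros, its Petrovskii class in this ball is the \emph{localized class} $\Pi_{\psi,a}$.

Suppose now that a generating function is equivalent to $h+Q$. By the Morse lemma with parameters, the generating family takes the form $h_\lambda+Q$. Let $Q'$ be any non-degenerate quadratic form, possibly in no variables, with
\begin{equation}\label{par}
i_+(Q')\equiv i_+(Q)+N,\qquad i_-(Q')\equiv i_-(Q)+N \pmod 2 ,
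\end{equation}
and put $\psi_\lambda=h_\lambda+Q'$.

\begin{Proposition}[\cite{ABG,V86}]\label{crit}
Let $Y$ be a point of the wavefront equal or close to $X$. The solution $E(F)$ is sharp at $Y$ in a local component if and only if $\Pi_{\psi_\lambda,a}=0$ for all real singular zeros $a$ of $\psi_Y$, where $\lambda$ is any point of this component close to $Y$.
\end{Proposition}

This is the local Petrovskii criterion, see \cite[Propositions 2.2 and 2.3]{V20}. It is usually stated for $h_\lambda+Q$, with the even Petrovskii class for even $N$ and the odd one for odd $N$. Our form follows from the stabilization rules \cite[Section 2.3]{V16}, \cite[Section V.1.7]{APLT}. Adding $\pm(v_1^2+v_2^2)$ preserves the vanishing of each class, and adding $v_1^2-v_2^2$ interchanges the two vanishing conditions.

In both cases of Theorem~\ref{main} we can take $Q'=-z^2$. Every versal deformation is induced from the miniversal one by a submersion. So in proving that theorem we may work with any versal deformation of $\varphi_q$ or $\Phi_q$.

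\subsection{Divisibility of the Petrovskii class}

The action of complex conjugation $c$ on homology is a classical tool of real algebraic geometry, see \cite{DK}. The map $c$ fixes $M_\psi$ and multiplies the orientation of $V_\psi$ by $(-1)^{r-1}$. Therefore the involution $\theta=(-1)^{r-1}c_*$ of $H_{r-1}(V_\psi)$ satisfies $\Pi_\psi\circ\theta=\Pi_\psi$.

\begin{Definition}
The \emph{divisibility} $d(\psi)\ge0$ is the generator of the subgroup of $\Z$ formed by the values of $\Pi_\psi$ on $\theta$-invariant classes.
\end{Definition}

Since $2\Pi_\psi(\gamma)=\Pi_\psi(\gamma+\theta\gamma)$, the number $d(\psi)$ divides $2\Pi_\psi(\gamma)$ for every $\gamma$. In particular, $d(\psi)=0$ if and only if $\Pi_\psi=0$.

The same definition gives a number $d(\psi,U)$ for any $c$-invariant domain $U\subset B$. Inclusions commute with $c$ and preserve intersection indices, so
\begin{equation}\label{mono}
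U'\subset U\quad\Longrightarrow\quad d(\psi,U')\in d(\psi,U)\,\Z .
\end{equation}
Placing $U$ between two Milnor balls, we see that any $c$-invariant neighbourhood $U\subset B$ of the origin gives $d(\psi,U)=d(\psi)$ for sufficiently small perturbations. So $d$ does not depend on the coordinates.

\begin{Lemma}\label{simple}
If $h$ is a simple singularity, then $d(\psi)\le2$ for all its perturbations $\psi$ without real singular zeros.
\end{Lemma}

\begin{proof}
Suppose $d(\psi)\ne0$. We may assume that $\psi$ belongs to a versal deformation of $h$. Realize $h+Q$, where $i_\pm(Q)\equiv r \pmod 2$, at a projective versal point of a wavefront (Lemma~\ref{real}). By Proposition~\ref{crit} with $Q'=0$, the component of $\psi$ has diffusion. By Theorem~\ref{v92} its boundary contains either a Morse point with non-zero localized class, or an $A_2$ point at which it is the bigger component. By \eqref{mono} it suffices to show that the local divisibility is $1$ or $2$ in these two cases.

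At a Morse point the Milnor fiber is a disc bundle in the cotangent bundle of the vanishing sphere $\Delta$. Its real part is the conormal bundle of a subsphere $S^k\subset\Delta$, or is empty. So $|\Pi(\Delta)|=\chi(S^k)\le2$. As $\Pi(\Delta)\ne0$, we have $\theta\Delta=\Delta$, and $d=2$.

The bigger component at an $A_2$ point contains $u_1^3+\eps u_1\pm u_2^2\pm\dots\pm u_r^2$ with $\eps>0$. Consider the vanishing sphere given by $u_1\in[0,i\sqrt\eps\,]$ and $u_j\in e^{\mp i\pi/4}\R$ for $j>1$. It meets the real part only at the origin, and does so transversally. Hence $d$ divides $2$.
\end{proof}

Together with \eqref{mono} this gives our test for sharpness.

\begin{Corollary}\label{test}
Let $a$ be a simple real singular zero of a perturbation $\tilde\psi$. If $\psi$ is close to $\tilde\psi$ and $d(\psi)\ge3$, then $\Pi_{\psi,a}=0$.
\end{Corollary}

\subsection{Changing the parity of the dimension}

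Let $B\subset\C^r$ be a closed ball and $D\subset\C$ a closed disc, both with real centers. Let $\Psi(u,s)$ be a real holomorphic function near $B\times D$ with non-singular zero set $V\subset B\times D$. Assume that for all real $s\in D$ the slices $V_s=\{u\in B\mid\Psi(u,s)=0\}$ are non-singular and transversal to $\partial B$.

Let $V^\pm$ be the parts of $V$ where $\pm\operatorname{Im}s\ge0$. Their intersection is equivariantly diffeomorphic to the product of any real slice $V_s$ and a segment. So the Mayer--Vietoris sequence gives a map $\partial\colon H_r(V)\to H_{r-1}(V_s)$.

\begin{Lemma}\label{slice}
In this situation $\Pi_\Psi=\pm\Pi_{\Psi(\cdot,s)}\circ\partial$ and $\partial\circ\theta=\theta\circ\partial$.
\end{Lemma}

\begin{proof}
The real part $M$ of $V$ lies in the real hypersurface $V^+\cap V^-$, and is the product of the real part of $V_s$ and a segment. A cycle $\gamma$ transversal to this hypersurface meets it in a cycle representing $\partial\gamma$. Up to a fixed sign, the intersection index of $\gamma$ with $M$ in $V$ equals that of $\partial\gamma$ with $M$ in $V^+\cap V^-$. This is the first formula. The second holds because $c$ interchanges $V^+$ and $V^-$, so that $\partial c_*=-c_*\partial$.
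\end{proof}

\begin{Proposition}\label{susp}
Let $G(u,\sigma)=g_\sigma(u)$ be a real analytic deformation of an isolated singularity $g_0$ in $r\ge2$ variables. Suppose that $g_\sigma$ has no singular zeros for small complex $\sigma\ne0$, and $d(g_\sigma)=d\ne0$ for small $\sigma>0$. Then $G(u,s^2)$ has an isolated critical point. For small $\eps>0$ its perturbation $G(u,s^2+\eps)$ has no real singular zeros, and its divisibility is a positive multiple of $d$.
\end{Proposition}

\begin{proof}
A singular zero of $G(u,\sigma)$ or of $G(u,s^2)$ is a singular zero of a slice, so it can only be the origin. Hence neither germ has other critical points. For the same reason $G(u,s^2+\eps)$ has no real singular zeros.

Take a Milnor ball $B$ of $g_0$ and a much smaller disc $D$ centered at $0$, so that $B\times D$ lies in a Milnor ball of $G(u,s^2)$. Fix a small $\eps>0$, and put $\Psi=G(u,s^2+\eps)-\delta$. The real number $\delta\ne0$ is chosen last and is very small. Lemma~\ref{slice} applies and shows that $d(\Psi)\in d\,\Z$. To see that $d(\Psi)\neq0$, it suffices to prove that $\partial$ is onto. By exactness, this means that every $(r-1)$-cycle $\gamma$ of the slice $s=0$ bounds both in $V^+$ and in $V^-$.

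Choose a Milnor ball $B''\subset B\times\{|\sigma|<\eps\}$ of $G$. The formula $s=i\sqrt{\eps-\sigma}$ embeds the Milnor fiber $\{G=\delta\}\cap B''$ into $V^+$. This fiber has complex dimension $r$ and is $(r-1)$-connected. Next choose a Milnor ball $B'$ of $g_0$ and a number $\sigma_1\in(0,\eps)$, so small that $B'\times\{\sigma_1\}\subset B''$ and $g_{\sigma_1}$ is a perturbation of $g_0$ also with respect to $B'$.

For small $\delta$ all slices $\{g_\sigma=\delta\}$ with $\sigma\in[\sigma_1,\eps]$ are non-singular. Move $\gamma$ through them to $\sigma=\sigma_1$; in terms of $s$ this is a motion up the imaginary axis. Then retract it into $B'$ within the last slice. It now lies in the Milnor fiber of $G$, so it bounds in $V^+$. The same argument applies to $V^-$.
\end{proof}

\section{Proof of Theorem~\ref{main} for singularities of corank 2}\label{cor2}

\subsection{Examples}\label{ex2}

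In the coordinates $\zeta=x+iy$, $\eta=x-iy$ we have $\varphi_q=\zeta^2\eta^2+\frac14(\zeta^q+\eta^q)$. Let $\m$ denote the maximal ideal of a ring of germs. Kouchnirenko's formula \cite{Kou} gives
\begin{equation}\label{T}
\mu(\zeta^2\eta^2+R)=2j+1\quad\text{if $j\ge5$, $R\in\m^j$, and $R$ contains both $\zeta^j$ and $\eta^j$.}
\end{equation}
The quartic form $\varphi_4$ has no multiple factors. So $\mu(\varphi_q)=2q+1$ for all $q\ge4$. Consider the deformation
\[
\varphi_{q,\sigma}=(x^2+y^2-\sigma)^2+\tfrac12\operatorname{Re}(x+iy)^q .
\]
In polar coordinates it equals $(\rho^2-\sigma)^2+\frac12\rho^q\cos q\vartheta$. For small $\sigma>0$ it has the following Morse critical points:
\begin{itemize}\itemsep=0pt
\item a maximum at the origin, with value $\sigma^2$;
\item a saddle on each of the $q$ rays $\cos q\vartheta=1$, with common value $v_+\in(0,\sigma^2)$;
\item a minimum on each of the $q$ rays $\cos q\vartheta=-1$, with common value $v_-<0$.
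\end{itemize}
These are all the $2q+1$ critical points. So the set $\{\varphi_{q,\sigma}\le0\}$ consists of $q$ discs. The product of all critical values is holomorphic in $\sigma$ and is not identically zero. Hence $\varphi_{q,\sigma}$ has no singular zeros for small complex $\sigma\ne0$.

\begin{Proposition}\label{dq}
For small $\sigma>0$ we have $d(\varphi_{q,\sigma}-z^2)=2(q-2)$.
\end{Proposition}

\begin{proof}
The calculation follows the general method of \cite[Section V.1]{APLT}. Let $V_t$, $M_t$, $\Pi_t$ refer to the level $\varphi_{q,\sigma}-z^2=t$. Here $\theta=c_*$. Fix $t$ slightly greater than $v_+$, and identify $H_2(V_t)$ with $H_2(V_0)$ along a path which goes round $v_+$ in the upper half-plane.

The set $\{\varphi_{q,\sigma}\ge t\}$ consists of a central disc and an outer annulus. So $M_t$ consists of a cylinder and a sphere $S$, which is the vanishing cycle of the maximum. Orient $S$ as a part of $M_t$. Let $\alpha_i$ and $\beta_i$ be the vanishing cycles of the minima and of the saddles. The cycles $S,\alpha_i,\beta_i$ form a basis of $H_2(V_0)$. They have self-intersection $-2$, and the $\beta_i$ are pairwise disjoint. In particular, $\Pi_t(S)=\langle S,S\rangle=-2$.

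Near a minimum or a saddle, the real levels on the side of the value $0$ are one-sheeted hyperboloids, and $c$ acts on the vanishing sphere as a reflection. Thus in $H_2(V_0)$
\[
\theta\alpha_i=-\alpha_i,\qquad\theta\beta_i=-\beta_i,\qquad\text{and so}\qquad \Pi_0(\alpha_i)=\Pi_0(\beta_i)=0 .
\]
Near a saddle, $M_t$ is a two-sheeted hyperboloid $u_1^2-u_2^2-z^2=t-v_+$. One sheet lies in $S$ and the other in the cylinder. The sphere $\beta_i$ meets each sheet once, transversally. The two intersections have the same sign, because the map $u_1\mapsto-u_1$ interchanges them and reverses the orientations of both $\beta_i$ and $M_t$. So we can orient $\beta_i$ in such a way that $\Pi_t(\beta_i)=2$ and $\langle S,\beta_i\rangle=1$.

Outside small balls around the saddles, the family of levels close to $v_+$ is equivariantly trivial. Hence, when we go round $v_+$, the real cycle changes only by cycles lying in these balls:
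\[
\Pi_0=\Pi_t+\sum_i k_i\langle\beta_i,\cdot\rangle .
\]
Evaluation on $\beta_i$ gives $0=2-2k_i$. So all $k_i=1$, and $\Pi_0(S)=q-2$.

Finally, $c$ fixes $S\subset V_t$ and carries our path to one going below $v_+$. By the Picard--Lefschetz formula, $\theta S=S+\sum\beta_i$ in $H_2(V_0)$. Comparing the coefficients of $\beta_1$, we see that $S$ enters every $\theta$-invariant class with an even coefficient. The coefficient $2$ is attained by $S+\theta S$.
\end{proof}

\subsection{Boundary points}

Fix a small Milnor radius for both $\varphi_q$ and $\varphi_q-z^2$, and let $K\subset\R^2$ be the closed disc of this radius. The quartic part of $\varphi_q$ is positive definite. So we can choose $K$ and an open neighbourhood $\mathcal N$ of $\varphi_q$ in the space of perturbations such that every $\psi\in\mathcal N$ satisfies
\begin{equation}\label{four}
\psi>0\ \text{ on }\partial K,\qquad \partial_e^4\psi>0\ \text{ on $K$ for all real unit vectors $e$.}
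\end{equation}
In the set of functions from $\mathcal N$ without real singular zeros, let $\mathcal C$ be the component containing $\varphi_{q,\sigma}$ for small $\sigma>0$. For every $\psi\in\mathcal C$ the set $\{\psi\le0\}\subset K$ consists of $q$ discs, and $d(\psi-z^2)=2(q-2)\ge4$. We use the same letter for a critical point of $\psi$ and the corresponding critical point of $\psi-z^2$.

\begin{Proposition}\label{plane}
Let $\tilde\psi\in\mathcal N$ lie in the closure of $\mathcal C$, and let $a$ be a real singular zero of $\tilde\psi$. Then one of the following holds:
\begin{enumerate}\itemsep=0pt
\item[$1)$] $\Pi_{\psi-z^2,a}=0$ for all $\psi\in\mathcal C$ close to $\tilde\psi$;
\item[$2)$] $\tilde\psi$ has zero $3$-jet and Milnor number $2q+1$ at $a$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Suppose that the $3$-jet of $\tilde\psi$ at $a$ is not zero. Then $a$ is of type $A_k$ or $D_k$, unless this jet is the cube of a linear form. In the latter case \eqref{four} shows that $a$ is of type $E_6$, see \cite{AVG}. So $a$ is simple, and 1) holds by Corollary~\ref{test}.

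Now let the $3$-jet be zero. By \eqref{four} and Taylor's formula, $\tilde\psi>0$ on $K\setminus\{a\}$. Hence, if $\psi\in\mathcal C$ is non-singular and close to $\tilde\psi$, all its $q$ discs lie very close to $a$. The real part of the local Milnor fiber of $\psi-z^2$ at $a$ then consists of two copies of a disc with $q$ holes, glued along the boundaries of the holes. Its Euler characteristic is $2-2q$.

Let $b_\pm$ be the ranks of the $(\pm1)$-eigenspaces of $c_*$ on $H_2$ of this fiber. The Lefschetz formula for the involution $c$ gives $1+b_+-b_-=2-2q$. So the Milnor number at $a$ is
\[
b_++b_-=2q-1+2b_+ .
\]
If $\Pi_{\psi-z^2,a}\ne0$, then $b_+\ge1$, and this number is at least $2q+1$. It cannot exceed $\mu(\varphi_q)=2q+1$, so 2) holds.
\end{proof}

Take a versal deformation of $\varphi_q$ containing the family $\varphi_{q,\sigma}$, and its local component containing the functions with $\sigma>0$. This component lies in $\mathcal C$. By Propositions~\ref{crit} and~\ref{dq} it has diffusion at $X$. By Propositions~\ref{crit} and~\ref{plane} it is sharp at all boundary points outside the most singular stratum. Case (a) of Theorem~\ref{main} is proved.

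\section{Proof of Theorem~\ref{main} for singularities of corank 3}\label{cor3}

\subsection{Examples}\label{ex3}

From now on $q$ is even. Put $\Phi_{q,\eps}(x,y,s)=\varphi_{q,s^2+\eps}(x,y)$, so that $\Phi_{q,0}=\Phi_q$. Apply Proposition~\ref{susp} to $G=\varphi_{q,\sigma}-z^2$. It shows that the critical point of $\Phi_q$ is isolated, and that for small $\eps>0$ the function $\Phi_{q,\eps}-z^2$ has no real singular zeros and has non-zero Petrovskii class.

To find $\mu(\Phi_q)$, write $\Phi_{q,\eps}=A^2+\frac14(\zeta^q+\eta^q)$ with $A=\zeta\eta-s^2-\eps$. At a critical point $sA=0$. If $A=0$, then $\zeta=\eta=0$ and $s=\pm i\sqrt\eps$. At these two points $A,\zeta,\eta$ are local coordinates, so each has Milnor number $(q-1)^2$. If $A\ne0$, then $s=0$, and we get the $2q+1$ critical points of $\varphi_{q,\eps}$, which remain Morse. Hence
\[
\mu(\Phi_q)=2(q-1)^2+2q+1=2q^2-2q+3 .
\]

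Take a polynomial versal deformation of $\Phi_q$ containing the family $\Phi_{q,\eps}$. Let $C$ be its local component containing the functions with $\eps>0$. By Proposition~\ref{crit}, $C$ has diffusion at $X$. It remains to study the other boundary points of $C$.

\subsection{Plane sections}

\begin{Lemma}\label{harn}
Let $\psi\in\mathcal N$. Suppose that the set $\{\psi\le0\}\subset K$ has at least $q$ connected components on which $\psi$ takes negative values. Then $\psi$ has no real singular zeros.
\end{Lemma}

\begin{proof}
For even $q$ the Newton diagram of $\zeta^2\eta^2+\frac14(\zeta^q+\eta^q)$ has total lattice length $4$, so this curve has four branches. Its Milnor fiber therefore has four boundary circles and genus $q-1$. Cap these circles by discs. By Harnack's inequality, the real part of a non-singular perturbation has at most $q$ ovals.

On the other hand, our $q$ components have disjoint neighbourhoods on whose boundaries $\psi$ is positive. So every non-singular function close to $\psi$ has at least $q$ ovals, and hence exactly $q$.

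Suppose that $a$ is a real singular zero of $\psi$. Write $w=(x,y)$ and put $\psi'=\psi+\eps|w-a|^2$. For generic small $\eps$ the point $a$ is a Morse singular zero of $\psi'$. It is the only real one, by Sard's theorem applied to $\psi/|w-a|^2$. Then the real zero sets of $\psi'+\delta$ and $\psi'-\delta$, with small $\delta>0$, differ by one Morse surgery. Such a surgery of a level curve in the plane changes the number of ovals by one. This is a contradiction.
\end{proof}

Consider the cylinder $Z=K\times[-\kappa,\kappa]$. Call a real plane $s=\pi(x,y)$ \emph{admissible} if $|\pi|\le\kappa$ on $K$. Admissible planes form a compact convex set. Write $\Psi_\pi(x,y)=\Psi(x,y,\pi(x,y))$.

Choose $\kappa>0$ small, and then shrink the parameter space of our deformation, so that each of its functions $\Psi$ has the following properties:
\begin{itemize}\itemsep=0pt
\item $\Psi_\pi\in\mathcal N$ for all admissible $\pi$;
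\item the restrictions of $\Psi$ to the planes $s=\pm\kappa$, which are close to $\varphi_{q,\kappa^2}$, belong to $\mathcal C$;
\item all singular zeros of $\Psi$ in $Z$ lie in a Milnor ball of $\Phi_q$ whose real part is interior to $Z$.
\end{itemize}

\begin{Lemma}\label{tubes}
If $\Psi\in C$, then $\Psi_\pi\in\mathcal C$ for all admissible $\pi$.
\end{Lemma}

\begin{proof}
For $\Psi=\Phi_{q,\eps}$ the set $\{\Psi\le0\}\cap Z$ consists of $q$ disjoint solid tubes joining the two bases of $Z$. As $\Psi$ moves in $C$, its zero set in $Z$ stays smooth, avoids the lateral boundary and is transversal to the bases. So the same description holds for all $\Psi\in C$.

Each tube contains an arc joining the bases on which $\Psi<0$, and an admissible plane meets all these arcs. By Lemma~\ref{harn}, no $\Psi_\pi$ has real singular zeros. The set of admissible planes is connected and contains the plane $s=\kappa$, so all $\Psi_\pi$ belong to $\mathcal C$.
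\end{proof}

\subsection{Boundary points}

Let $\tilde\Psi\in\partial C$, and let $a$ be a real singular zero of $\tilde\Psi$. The planes through $a$ with $|\pi|<\kappa$ on $K$ form a non-empty open set of real planes through $a$. For each of them $\tilde\Psi_\pi$ lies in the closure of $\mathcal C$ by Lemma~\ref{tubes}, and has a singular zero at the point corresponding to $a$. So Proposition~\ref{plane} applies.

Suppose first that its alternative 1) holds for one such plane. Use $t=s-\pi(x,y)$ as a coordinate instead of $s$. Let $B'\subset\C^3$ be a Milnor ball of $\tilde\Psi_\pi-z^2$ at our point, and $D$ a much smaller disc around $t=0$. For $\Psi\in C$ close to $\tilde\Psi$ and real $t\in D$, the functions $\Psi_{\pi+t}$ belong to $\mathcal C$ and are close to $\tilde\Psi_\pi$. Hence the Petrovskii classes of $\Psi_{\pi+t}-z^2$ in $B'$ vanish.

By Lemma~\ref{gp} and Sard's theorem, adding a small real polynomial in $x,y,z$ makes all these slices, and the whole zero set in $B'\times D$, non-singular. By Lemma~\ref{slice} the Petrovskii class in $B'\times D$ vanishes. Therefore $\Pi_{\Psi-z^2,a}=0$.

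Otherwise alternative 2) holds for all these planes. The next lemma shows that $\tilde\Psi$ then belongs to the most singular stratum. By Proposition~\ref{crit}, this completes the proof of Theorem~\ref{main}.

\begin{Lemma}
Let $\Psi$ be a real isolated singularity at $0\in\C^3$. Suppose that for a non-empty open set of real planes through $0$ the restriction of $\Psi$ has zero $3$-jet, positive definite quartic part and Milnor number $2q+1$. Then $\mu(\Psi)\ge2q^2-2q+3$.
\end{Lemma}

\begin{proof}
Clearly $\Psi\in\m^4$, so $\mu(\Psi)\ge27$. This settles the case $q=4$. Let $q>4$.

The restrictions of the quartic part $\Psi_4$ to our planes have multiple factors, as otherwise the Milnor number of the section would be $9$. An open set of real planes is Zariski dense, so $\Psi_4$ itself has a multiple factor. It has no real linear factors, because it is positive definite on a plane. Hence $\Psi_4=A_2^2$, where $A_2$ is a real quadratic form, irreducible over $\R$ and definite on our planes.

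We claim that for each $j=5,\dots,q$ one can write
\begin{equation}\label{sq}
\Psi=A^2+R,\qquad A\in A_2+\m^3,\quad R\in\m^j ,
\end{equation}
with real $A$ and $R$. This holds for $j=5$. Suppose it holds for some $j<q$, and let $R_j$ be the part of $R$ of degree $j$. If $A_2$ does not divide $R_j$, then on a generic plane of our set $R_j$ vanishes on neither of the two complex lines $A_2=0$. Choose complex coordinates on this plane in which $A=\zeta\eta$. By \eqref{T} the section has Milnor number $2j+1<2q+1$, a contradiction. So $R_j=2A_2S$, where $S$ is a form of degree $j-2$. Since $2(j-2)\ge j+1$, replacing $A$ by $A+S$ gives \eqref{sq} for $j+1$. The claim follows.

Take $j=q$, and denote the variables by $u_1,u_2,u_3$. The germ $\Psi$ has the same Milnor number as
\[
\Psi-(v-A)^2=R+2vA-v^2 .
\]
All monomials of this germ lie in the Newton polyhedron generated by $u_i^q$, $vu_i^2$ and $v^2$. By Kouchnirenko's theorem \cite{Kou} and the semicontinuity of $\mu$, its Milnor number is at least the Newton number $\nu$ of this polyhedron.

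In the coordinate subspace of $k$ variables $u_i$, the region under the diagram has normalized volume $q^k$. If $v$ is added, this region is the union of a pyramid and a truncated pyramid, of normalized volumes $2^k$ and $(q^{k+1}-2^{k+1})/(q-2)$. Therefore
\begin{align*}
\nu&=\sum_{k=0}^3(-1)^{3-k}\binom3k\left(2^k+\frac{q^{k+1}-2^{k+1}}{q-2}-q^k\right)\\
&=1+\frac{q(q-1)^3-2}{q-2}-(q-1)^3=2q^2-2q+3 .\qedhere
\end{align*}
\end{proof}

\section{Cubic singularities}\label{cub}

\subsection{The Clebsch cubic}

Put
\[
p=u_1^3+u_2^3+u_3^3-\tfrac14(u_1+u_2+u_3)^3,\qquad \ell=-3(u_1+u_2+u_3),\qquad P=p+s^2\ell .
\]
The form $P$ is the sum of the cubes of the five linear forms $u_1$, $u_2$, $u_3$ and $-\frac12(u_1+u_2+u_3)\pm s$, whose sum is zero. So $\Sigma=\{P=0\}\subset\C P^3$ is the Clebsch diagonal cubic. This surface is non-singular, and all its $27$ lines are real, see \cite[Chapter 9]{Dol}.

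The curve $\Gamma=\Sigma\cap\{s=0\}$ is also non-singular. Indeed, at a critical point of $p$ we have $u_i=\pm t$ with $2t=u_1+u_2+u_3$, which forces $t=0$. For complex $\sigma\ne0$ the surface $p+\sigma\ell=0$ is isomorphic to $\Sigma\setminus\Gamma$, so it is non-singular.

\begin{Proposition}\label{cleb}
For $\sigma>0$ we have $d(p+\sigma\ell)=4$. For $\eps>0$ the number $d(P+\eps\ell)$ is a positive multiple of $4$.
\end{Proposition}

\begin{proof}
The second assertion follows from the first by Proposition~\ref{susp}. By homogeneity, in proving the first we may replace the Milnor fiber by $V=\{p+\ell=0\}=\Sigma\setminus\Gamma$. Since $H_3(\Sigma)=0$, there is an exact sequence
\[
0\to H_1(\Gamma)\xrightarrow{\ T\ }H_2(V)\to H_2(\Sigma),
\]
where $T$ is the Leray tube map. The free group $H_2(\Sigma)$ is generated by real lines, so $c_*=-1$ on it. Also $c_*T=-Tc_*$. Hence the invariant classes in $H_2(V)$ are the multiples of $T\gamma$, where $\gamma$ generates the anti-invariant part of $H_1(\Gamma)$.

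Write $\Gamma$ as the quotient of $\C$ by a lattice, with a coordinate $w$ in which $c$ is $w\mapsto\bar w$. Then $\gamma$ is represented by the image of the imaginary axis. It meets the real part of $\Gamma$ in exactly two points, whether the lattice is rectangular or rhombic.

The form $du_1\wedge du_2\wedge du_3/d(p+\ell)$, which orients the real part $M$ of $V$, has a simple pole along $\Gamma$. Its residue is a non-zero real constant times $dw$. Near each of our two points extend $w$ to real local coordinates $(w,t)$ on $\Sigma$ with $\Gamma=\{t=0\}$. The tube $T\gamma$ is given there by $\operatorname{Re}w=\mathrm{const}$, $|t|=\mathrm{const}$, and meets $M$ in two points.

Near each of these four points use the coordinates $(w,\log t)$. In them the tube is parallel to $i\R^2$, and $M$ is parallel to $\R^2$. Both have the same orientation at all four points. So all intersections have the same sign, and $\Pi(T\gamma)=\pm4$.
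\end{proof}

\subsection{Proof of Theorem~\ref{main2}}

If $N$ is odd, put $H=p$ and $r=3$. If $N$ is even, put $H=P$ and $r=4$. Denote the $r$ variables of $H$ by $u$.

\begin{Lemma}\label{near}
Let $h(u)$ be a real analytic germ with zero $2$-jet whose cubic part is sufficiently close to $H$. Then for small $\eps>0$ the function $h+\eps\ell$ has no real singular zeros, and $d(h+\eps\ell)\ge4$.
\end{Lemma}

\begin{proof}
Fix a small $\delta_0>0$ such that $H+\ell-\delta_0$ has no singular zeros, and $H+\ell-\delta$ has no real ones for $\delta\in[0,\delta_0]$. Put $\psi_\delta=h+\eps\ell-\eps^{3/2}\delta$. Fix a large $L$, depending only on $H$, and let $\rho$ be a small Milnor radius of $h$.

For $L\sqrt\eps\le t\le\rho$ the function $t^{-3}\psi_\delta(tu)$ is $C^1$-close to $H$ near the unit sphere. So the zero set of $\psi_\delta$ is non-singular in this range of radii and transversal to all the spheres. In the ball $|u|\le L$ the function $\eps^{-3/2}\psi_\delta(\sqrt\eps\,u)$ is $C^1$-close to $H+\ell-\delta$.

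Hence no $\psi_\delta$ has real singular zeros. Moreover, the Milnor fiber of $\psi_{\delta_0}$ is diffeomorphic to the one obtained for $h=H$, compatibly with conjugation and with all orientations. It remains to apply Proposition~\ref{cleb}.
\end{proof}

The partial derivatives of $H$ are linearly independent. Complete them to a basis of the space of quadratic forms in $u$ by forms $e_j$, $1\le j\le\binom r2$. Our assumption on $N$ means that the even number $n-r$ is at least $\binom r2$. Choose a form $Q(v)$ in $n-r$ variables with $i_\pm(Q)\equiv N\pmod2$, and put
\[
f_0=H(u)+\sum_j v_je_j(u)+Q(v).
\]
By Lemma~\ref{real}, for every odd $m\ge5$ some strictly hyperbolic operator $F$ of order $m$ has a generating function $f$ with $3$-jet $f_0$.

The normal space to the manifold of symmetric matrices of corank $r$ is the space of quadratic forms on the kernel. By the choice of the $e_j$, the map $\xi\mapsto\operatorname{Hess}f(\xi)$ is therefore transversal to this manifold at $0$. So for every $F'$ close to $F$ the hypersurface $A^*(F')$ has a nearby point at which the Hessian has corank $r$ and the inertia indices of $Q$. Let $X'$ be the corresponding point of the wavefront, and $f'$ its generating function.

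After a linear change close to the identity, the kernel of the Hessian of $f'$ is the $u$-space. A further change of the coordinates $v$ alone reduces $f'$ to $h(u)+Q(v)$, with $h$ as in Lemma~\ref{near}. Since $\mu(f')=2^r=\mu(f)$, the hyperplane section corresponding to $X'$ has no other singular points.

The generating family at $X'$ contains the functions $f'+\eps\ell(u)$. Let $C$ be the local component containing them for small $\eps>0$. Condition \eqref{par} holds with $Q'=0$, and by Lemma~\ref{near} the divisibility in $C$ is at least $4$. By Proposition~\ref{crit} there is diffusion in $C$ at $X'$. By the same proposition and Corollary~\ref{test}, $E(F')$ is sharp in $C$ at every boundary point whose real singular zeros are all simple. Theorem~\ref{main2} is proved.

\end{document}
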